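\documentclass{article}

\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sat}{\operatorname{SAT}}
\newcommand{\eps}{\varepsilon}

\title{Counting satisfiable $k$-CNF formulas above the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the satisfiable $k$-CNF formulas with $n$ variables and $\alpha n$ clauses, for $k \geq 3$, at densities where they are exponentially rare.
The exponential rate of their proportion had been predicted by the replica method.
We prove an explicit equivalent, and an asymptotic expansion to all orders.
The result holds for $\alpha \geq 7(2^k-1)$ and, when $k$ is large, from an additive distance $o_k(1)$ above the satisfiability threshold.

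\noindent \textbf{keywords.} random $k$-SAT, generating functions, inclusion-exclusion, asymptotic expansion
\end{abstract}

\section{Introduction}

Fix $k \geq 3$. There are $M = 2^k \binom{n}{k}$ clauses made of $k$ literals on distinct variables, chosen among $n$ Boolean variables.
This article is about the number $\sat_{n,m}$ of satisfiable sets of $m$ such clauses.
The ratio $\alpha = m/n$ is the \emph{density}, and $\sat_{n,m} / \binom{M}{m}$ is the probability that a random $k$-SAT instance has a solution.

\paragraph{Related works}

Most of the literature concerns the threshold density at which this probability drops from $1$ to $0$.
Set
\[
    \alpha_k^{\circ} = 2^k \log 2 - \frac{1 + \log 2}{2}.
\]
\cite{KKKS98} obtained the upper bound $\alpha_k^{\circ} + o_k(1)$ by counting locally maximal solutions.
\cite{CP16}, improving on \cite{AP04}, proved the lower bound $\alpha_k^{\circ} - o_k(1)$,
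and \cite{DSS22} determined the threshold exactly for large $k$.

Less is known above the threshold.
For large constant $\alpha$, \cite{CKV07} showed that the solutions of a typical satisfiable formula agree on all but $e^{-\Omega(\alpha)} n$ variables.
Their comparison with the planted model gives the exponential rate of the probability of satisfiability up to an error $e^{-\Omega(\alpha)}$.
\cite{FFV11} proved that the set of solutions already has a small diameter at density $(1+o_k(1)) 2^k \log 2$.
\cite{AMZ07} computed the rate at large density by the non-rigorous replica method.
For $k=2$, exact generating functions were found by \cite{DPR23}.
For $k \geq 3$, we know of no rigorous determination of the rate, at any constant density above the threshold.

\paragraph{Contributions}

We determine the rate, the constant factor, and all the following terms.
Let $k_0$ be a large enough absolute constant, and
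\[
    \alpha_k = 7(2^k-1) \quad \text{if } 3 \leq k < k_0,
    \qquad
    \alpha_k = \alpha_k^{\circ} + k^3 2^{-k/2} \quad \text{if } k \geq k_0.
\]
For $\alpha \geq \alpha_k$, let $\lambda$ be the largest solution of
\begin{equation} \label{eq:lambda}
    \lambda = \frac{k \alpha \theta^{k-1}}{2(1-\theta^k)},
    \qquad \text{where} \quad
    \theta = \frac{e^{\lambda}-1}{2e^{\lambda}-1},
\end{equation}
which is the fixed-point equation of the replica computation, and define
\[
    \psi = \log(2e^{\lambda}-1) - 2(1-\theta)\lambda + \alpha \log(1-\theta^k),
    \quad
    \gamma = \frac{(k-1)\lambda}{e^{\lambda}-1},
    \quad
    \eta = \frac{(1-\theta)(k-1+\theta^k)\lambda}{(1-\theta^k)(e^{\lambda}-1)}.
\]

\begin{theorem} \label{th:main}
Fix $k \geq 3$ and $d \geq 1$.
Uniformly for $\alpha = m/n$ in any compact subset of $[\alpha_k, \infty)$,
\[
    \sat_{n,m} = \binom{M}{m} D_{n,m}
    \left( 1 + \sum_{j=1}^{d-1} \frac{c_j(\alpha)}{n^j} + \bigO(n^{-d}) \right),
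    \qquad
    D_{n,m} = e^{\gamma \theta/2} \sqrt{\frac{1-\gamma}{1-\eta}} \; e^{n \psi},
\]
where the $c_j$ are computable analytic functions.
\end{theorem}

The part of the unsatisfiable phase that the theorem leaves out is thus an interval whose length tends to $0$ as $k$ grows, while the threshold has order $2^k$.
For small $k$, the uncovered interval is much longer (we have $\alpha_3 = 49$).
We have not optimized the constant $7$, nor computed $k_0$.

\section{Notations and models}

This section defines \emph{cores}, which represent a satisfiable formula in an essentially unique way,
and \emph{patchworks}, which serve to count them.

\paragraph{Notations}

Logarithms are natural, $H(x) = -x \log x - (1-x) \log(1-x)$, and $[w^m]$ extracts the coefficient of $w^m$.
The density stays in a compact subset of $[\alpha_k, \infty)$, and $n$ is large.
Unless they are called absolute, the constants in $\bigO(\cdot)$ and the small positive constants $c$ may depend on $k$, $d$ and this compact set.
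We write
\[
    \delta = \frac{1}{8k}, \qquad
    \beta = \frac{\alpha}{2^k-1}, \qquad
    \lambda_0 = k \beta, \qquad
    \psi_0 = \log 2 + \alpha \log(1-2^{-k}), \qquad
    \rho = 1 - 2\theta = \frac{1}{2e^{\lambda}-1}.
\]
The definition of $\alpha_k$ ensures
\begin{equation} \label{eq:standing}
    \beta \geq \log 2 - 2^{-k} > \tfrac12, \qquad
    \lambda_0 \geq 21, \qquad
    8ek \leq e^{\lambda_0/4},
    \qquad \text{and hence} \qquad
    k \lambda_0 e^{-\lambda_0/2} \leq 10^{-2}.
\end{equation}

\paragraph{Formulas}

A \emph{formula} $\Phi$ is a set of clauses, and $\E$ denotes the average over the formulas with $m$ clauses.
Under a \emph{partial assignment} $\sigma \in \{0,1,*\}^n$, a variable is assigned or starred, and a literal is true, false or starred.
A clause is
\begin{itemize}
\item \emph{forbidden} if it has no true literal and at most one starred literal,
\item \emph{residual} if it has no true literal and at least two starred literals,
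\item \emph{critical} for the variable $v$ if it has a true literal on $v$ and $k-1$ false literals,
\item \emph{neutral} otherwise.
\end{itemize}
We say that $\sigma$ is \emph{valid} if $\Phi$ contains no forbidden clause.
The solutions of $\Phi$ are the valid assignments without stars.
The \emph{residual formula} $\Psi$ is the set obtained from the residual clauses of $\Phi$ by erasing their false literals and merging duplicates.
A valid $\sigma$ extends to a solution if and only if $\Psi$ is satisfiable.

\paragraph{Cores}

Let $\sigma$ be valid.
A set $U$ of assigned variables is \emph{loose} if every clause of $\Phi$ that is critical for a variable of $U$ contains a second variable of $U$.
A union of loose sets is loose.
Let $\sigma^U$ be obtained by starring the variables of $U$.
The clauses of $\Phi$ that are forbidden for $\sigma^U$ are exactly those that are critical for a variable of $U$ and contain no other one.
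Hence $U$ is loose if and only if $\sigma^U$ is valid.

\begin{definition}
A \emph{core} of $\Phi$ is a valid partial assignment that has at most $\delta n$ stars,
has no non-empty loose set of size at most $\delta n$, and extends to a solution.
\end{definition}

This is a variant of the covers and cores of \cite{BZ04} and \cite{MMW07},
which were studied by moment methods in \cite{MS08}, \cite{AR09} and \cite{CP16}.
Those objects exclude only the loose sets of size $1$, and a satisfiable formula may have several of them close to each other.
Excluding all small loose sets removes this multiplicity.

\begin{lemma} \label{th:cores}
Let $\tau$ be a solution of $\Phi$.
\begin{enumerate}
\item[(a)] It extends at most one core.
\item[(b)] If it extends a core $\sigma$, so does every solution at Hamming distance at most $\delta n$ from $\tau$.
\item[(c)] If it has no loose set with size in $(\delta n, 2 \delta n]$, then it extends a core.
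\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $\tau^S$ and $\tau^{S'}$ are cores, then $S$ and $S'$ are loose for $\tau$, so $\tau^{S \cup S'}$ is valid.
The set $S' \setminus S$ is then loose for $\tau^S$, hence empty. By symmetry, $S = S'$.

(b) Let $U$ be the set of variables assigned by $\sigma$ on which the second solution differs from $\sigma$.
This solution satisfies the clauses that are critical (under $\sigma$) for a variable of $U$, so each of them contains a second variable of $U$.
Thus $U$ is loose and $|U| \leq \delta n$, so $U$ is empty.

(c) By hypothesis, the loose sets of $\tau$ of size at most $\delta n$ are closed under union. Let $S$ be the largest.
If $U$ is loose for $\tau^S$ and $|U| \leq \delta n$, then $S \cup U$ is loose for $\tau$.
Its size is at most $2 \delta n$, hence at most $\delta n$, so $U$ is empty. Therefore $\tau^S$ is a core.
\end{proof}

\paragraph{Patchworks}

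Fix $\sigma$, with $f$ assigned variables and $s = n-f \leq \delta n$ stars.
Each assigned variable has $K = \binom{f-1}{k-1}$ possible critical clauses.
We use two models.
In the \emph{critical model}, a configuration is a set of critical clauses, with at least one for each assigned variable.
In the \emph{residual model}, it is any set of residual clauses.
A configuration with $i$ clauses has weight $w^i$.
We denote by $W(w)$ the total weight and by $\E_w$ the weighted mean, which is an expectation when $w > 0$.

\begin{definition}
In the critical model, a \emph{patchwork} is a loose set.
For a set $U$ of assigned variables, $\chi(U) \in \{0,1\}$ indicates that $U$ contains no non-empty loose set.

In the residual model, for a set $U$ of starred variables, let $\Psi[U]$ be the set of clauses of $\Psi$ whose variables all lie in $U$.
Then $U$ is a \emph{patchwork} if each of its variables occurs in at least two clauses of $\Psi[U]$,
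and $\chi(U)$ indicates that $\Psi[U]$ is satisfiable.

In both models, we set $\mu(U) = \sum_{V \subset U} (-1)^{|U \setminus V|} \chi(V)$.
\end{definition}

The name, and the technique of combining an inclusion-exclusion on overlapping obstructions with a bivariate saddle point to reach all orders,
are from \cite{dP16}, where the obstructions are the loops and double edges of a multigraph.

\begin{lemma} \label{th:mobius}
In both models, a union of patchworks is a patchwork, $|\mu(U)| \leq 2^{|U|}$, and $\mu(U) = 0$ unless $U$ is a patchwork.
\end{lemma}

\begin{proof}
The first two claims are immediate. Let $U^{\circ}$ be the largest patchwork contained in $U$.
We claim that $\chi(U) = \chi(U^{\circ})$. This is clear in the critical model.
In the residual model, if $U \neq U^{\circ}$, some variable $v \in U \setminus U^{\circ}$ occurs at most once in $\Psi[U]$.
Then $\chi(U) = \chi(U \setminus \{v\})$, and we conclude by induction.
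Now if $v$ is any element of $U \setminus U^{\circ}$, then $V^{\circ} = (V \setminus \{v\})^{\circ}$ for all $V \subset U$,
so the terms of $\mu(U)$ cancel in pairs.
\end{proof}

\section{Exact enumeration}

Let $N(\Phi)$ be the number of cores of $\Phi$.
We express its generating function, describe the contribution of the patchworks, and compare $N$ with the indicator of satisfiability.

Let $A_f(w)$ be the weighted mean, in the critical model, of the indicator that no non-empty set of size at most $\delta n$ is loose.
Let $B_f(w)$ be the weighted mean, in the residual model, of the indicator that $\Psi$ is satisfiable.

\begin{theorem} \label{th:exact}
With $M_f = M - \binom{f}{k} - 2(n-f) \binom{f}{k-1}$, we have
\[
    \sum_{\Phi} N(\Phi) w^{|\Phi|} =
    \sum_{(1-\delta) n \leq f \leq n} \binom{n}{f} 2^f (1+w)^{M_f} \left( 1 - (1+w)^{-K} \right)^f A_f(w) B_f(w).
\]
\end{theorem}

\begin{proof}
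There are $\binom{n}{f} 2^f$ partial assignments $\sigma$ with $f$ assigned variables, and $M_f$ counts the clauses that are not forbidden.
If $\sigma$ is a core, each assigned variable has a critical clause, since otherwise it would form a loose singleton.
The formulas with core $\sigma$ therefore result from three independent choices:
a set of critical clauses, with generating function $((1+w)^K-1)^f A_f(w)$,
a set of residual clauses such that $\Psi$ is satisfiable,
and an arbitrary set of neutral clauses.
The last two have joint generating function $(1+w)^{M_f - fK} B_f(w)$.
\end{proof}

Let $a_t$ (resp.\ $b_t$) denote $\sum_{|U| = t} \E_w \mu(U)$ in the critical (resp.\ residual) model, so $a_0 = b_0 = 1$.

\begin{lemma} \label{th:polynomials}
Set $y_j = (1+w)^{\binom{f-t}{k-1-j}} - 1$ and $z_j = (1+w)^{\binom{f}{k-j}} - 1$.
There are polynomials $P_t$, $Q_t$, depending only on $k$ and $t$, such that
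\[
    a_t = \binom{f}{t} \frac{P_t(y_1, \ldots, y_{k-1})}{((1+w)^K - 1)^t},
    \qquad
    b_t = \binom{s}{t} \frac{Q_t(z_2, \ldots, z_k)}{\prod_{j=2}^k (1+z_j)^{2^j \binom{t}{j}}}.
\]
The absolute values of their coefficients are bounded by the coefficients of
\[
    2^t \bigg( \prod_{j=1}^{k-1} (1+y_j)^{\binom{t-1}{j}} - 1 \bigg)^t
    \qquad \text{and} \qquad
    2^t \prod_{j=2}^k (1+z_j)^{2^j \binom{t}{j}}
\]
respectively, and every monomial $\prod_j z_j^{e_j}$ of $Q_t$ satisfies $\sum_j j e_j \geq 2t$.
\end{lemma}

\begin{proof}
Fix $U$ of size $t$.
The \emph{trace} of a clause critical for $v \in U$ is the pair $(v,V)$, where $V$ is the set of its other variables that belong to $U$.
The value $\mu(U)$ depends only on the set of traces that occur, and vanishes if one of them has $V = \emptyset$, by Lemma~\ref{th:mobius}.
A trace with $|V| = j$ is shared by $\binom{f-t}{k-1-j}$ clauses, so its occurrence has weight $y_j$.
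We let $P_t$ be the sum, over the sets of traces with at least one trace for each $v \in U$, of $\mu(U)$ times the product of those weights.

In the residual model, $\mu(U)$ depends only on $\Psi[U]$.
There are $2^j \binom{t}{j}$ possible clauses of length $j$ on $U$, and the occurrence of each has weight $z_j$.
This defines $Q_t$ in the same way.
If $U$ is a patchwork, the total length of $\Psi[U]$ is at least $2t$.
\end{proof}

A \emph{far pair} is an ordered pair of solutions at distance more than $\delta n$,
such that every variable on which they agree has a critical clause under each of them.
A \emph{defect} is a solution together with one of its loose sets, with size in $(\delta n, 2 \delta n]$.
Let $Y(\Phi)$ and $Z(\Phi)$ count the far pairs and the defects.

\begin{lemma} \label{th:sandwich}
Every formula satisfies $\big| \mathbf{1}_{\Phi \text{ satisfiable}} - N \big| \leq Y + Z$.
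\end{lemma}

\begin{proof}
If $N = 0$ and $\Phi$ is satisfiable, then $Z \geq 1$ by Lemma~\ref{th:cores}(c).
If $N \geq 1$, then $\Phi$ is satisfiable, and it suffices to prove $N(N-1) \leq Y$.
Given two distinct cores, choose solutions $\tau$, $\tau'$ extending them, as far apart as possible.
By Lemma~\ref{th:cores}(a) and (b), they determine the two cores, and their distance exceeds $\delta n$.
Suppose that they agree on a variable that has no critical clause under, say, $\tau$.
Flipping it in $\tau$ gives a solution, which extends the same core by (b), and is farther from $\tau'$.
This contradiction shows that $(\tau, \tau')$ is a far pair.
\end{proof}

\section{Asymptotics of satisfiable formulas}

We now prove Theorem~\ref{th:main}.
We will show that $\E Y$ and $\E Z$ are exponentially smaller than $D_{n,m}$, so that only $\E N$ matters.
The latter is a sum of Cauchy integrals, to which the saddle-point method applies once $A_f$ and $B_f$ are expanded in powers of $1/n$.

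Put $\varphi = f/n$ and $w = xn/M$.
The saddle point will be
\[
    \varphi_* = 2\theta = 1 - \rho, \qquad x_* = \frac{\alpha}{1-\theta^k}, \qquad w_* = \frac{x_* n}{M}.
\]
On the circle $x = x_* e^{i \vartheta}$, Theorem~\ref{th:exact} gives
\begin{equation} \label{eq:cauchy}
    \E N = \sum_{f} \frac{1}{2\pi} \int_{-\pi}^{\pi} J_f(w) A_f(w) B_f(w) \, d\vartheta,
    \qquad
    J_f(w) = \frac{\binom{n}{f} 2^f (1+w)^{M_f} \left( 1 - (1+w)^{-K} \right)^f}{\binom{M}{m} w^m}.
\end{equation}
The \emph{window} is the part of this domain where $|\varphi - \varphi_*|$ and $|\vartheta|$ are at most $n^{-1/2} \log n$.
The exponential order of $J_f$ is described by
\[
    G(\varphi, x) = H(\varphi) + \varphi \log \big( 2(1-e^{-\ell}) \big) + x - \frac{\varphi \ell}{k} - 2(1-\varphi) \ell + \alpha \log \frac{\alpha}{e x},
    \qquad
    \ell = k 2^{-k} x \varphi^{k-1}.
\]
By~\eqref{eq:lambda}, $\ell = \lambda$ at the saddle point.
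The next lemma is an exercise in calculus, carried out in Appendix~\ref{sec:saddle}.

\begin{lemma} \label{th:saddle}
\begin{enumerate}
\item[(a)] The number $\lambda$ exists, is analytic in $\alpha$, and satisfies $0 \leq \lambda_0 - \lambda \leq k \lambda_0 e^{-\lambda} \leq 10^{-6}$.
\item[(b)] We have $\psi_0 - e^{-\lambda_0} \leq \psi \leq \psi_0$, and $\psi = \psi_0 - \frac12 e^{-\lambda_0} + \bigO(k \lambda_0 e^{-2\lambda_0})$ with an absolute constant.
\item[(c)] The point $(\varphi_*, x_*)$ is a critical point of $G$, with value $\psi$.
The second derivatives there, with respect to $(\varphi, \log x)$, satisfy $G_{11} < 0 < G_{22}$ and
\[
    \varphi_* \rho \, (G_{12}^2 - G_{11} G_{22}) = \alpha (1-\gamma)(1-\eta).
\]
\item[(d)] For $1-\delta \leq \varphi \leq 1$, we have $G(\varphi, x_*) \leq \psi - c (\varphi - \varphi_*)^2$.
\end{enumerate}
\end{lemma}

We say that a quantity \emph{has an expansion} if, for each $d$, it equals $\sum_{j<d} h_j(\varphi, x) n^{-j} + \bigO(n^{-d})$ uniformly in the window,
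with functions $h_j$ analytic in a fixed neighborhood of the saddle point.
Its \emph{leading value} is $h_0(\varphi_*, x_*)$.

\begin{lemma} \label{th:dominant}
The ratio of $J_f(w)$ to $\sqrt{\alpha / (\varphi(1-\varphi))} \, e^{n G(\varphi,x)}$ has an expansion, with leading value $e^{\gamma \theta/2 - \gamma}$.
The contribution to~\eqref{eq:cauchy} of the complement of the window is $\bigO(e^{n\psi - c \log^2 n})$.
\end{lemma}

\begin{proof}
Since $m^2/M = \bigO(1/n)$, Stirling's series gives
\[
    \binom{n}{f} \binom{M}{m}^{-1} w^{-m} = \sqrt{\frac{\alpha}{\varphi(1-\varphi)}} \, e^{n H(\varphi)} \left( \frac{\alpha}{ex} \right)^m
\]
up to a factor that has an expansion with leading value $1$.
Set $\eps = 1/n$ and $u = \log(1+w) = w (1 + \bigO(\eps^2))$.
The quantities $uK$ and $\eps u M_f$ are analytic in $(\eps, \varphi, x)$ near $(0, \varphi_*, x_*)$, which provides the expansion.
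Up to errors $\bigO(\eps^2)$, we have $\eps u M = x$ and
\begin{gather*}
    uK = \ell \left( 1 - \binom{k}{2} \frac{1-\varphi}{\varphi} \eps \right),
    \qquad
    \eps u \binom{f}{k} = \frac{\varphi}{k} uK,
    \\
    \eps u s \binom{f}{k-1} = (1-\varphi) \ell \left( 1 + \Big( k - 1 - \binom{k-1}{2} \frac{1-\varphi}{\varphi} \Big) \eps \right).
\end{gather*}
The logarithm of the leading value is therefore
\[
    \frac{(k-1) \lambda \rho}{2} - 2 \lambda \rho \Big( k - 1 - \binom{k-1}{2} \frac{\rho}{\varphi_*} \Big) - \binom{k}{2} \frac{\lambda \rho}{e^{\lambda}-1}
    = -\frac32 \gamma \theta - \gamma \rho = \frac{\gamma \theta}{2} - \gamma,
\]
where we used $1/(e^{\lambda}-1) = 2\rho/\varphi_*$ and $(k-1) \lambda \rho = \gamma \theta$.

For the second claim, recall that each summand in Theorem~\ref{th:exact} is the product of a polynomial with non-negative coefficients and $(1+w)^{\nu}$,
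where $\nu \geq \binom{f}{k}$ is the number of neutral clauses.
On the circle, $|1+w|^{\nu} \leq (1+w_*)^{\nu} e^{-c n \vartheta^2}$.
As $A_f(w_*)$ and $B_f(w_*)$ are probabilities, and $\binom{n}{f} \leq e^{nH(\varphi)}$, the integrand of~\eqref{eq:cauchy} is
$\bigO(\sqrt{n} \, e^{n G(\varphi, x_*) - c n \vartheta^2})$.
We conclude with Lemma~\ref{th:saddle}(d).
\end{proof}

Next, we discard the error terms of Lemma~\ref{th:sandwich}.

\begin{lemma} \label{th:negligible}
Both $\E Y$ and $\E Z$ are $\bigO(e^{n(\psi - c)})$.
\end{lemma}

\begin{proof}
A random formula avoids a given fraction $q$ of the clauses with probability at most $(1-q)^m$.
For an assignment and a set of size $\omega n$ to form a defect, with $\delta < \omega \leq 2\delta$,
the formula must avoid a fraction $2^{-k} (1 + k \omega (1-\omega)^{k-1}) + \bigO(1/n)$ of the clauses.
The expected number of defects of this size is thus
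\[
    \bigO \left( \exp \left( n \big( \psi_0 + H(\omega) - \lambda_0 \omega (1-\omega)^{k-1} \big) \right) \right).
\]
We have $(1-\omega)^{k-1} \geq 3/4$ and, by~\eqref{eq:standing}, $H(\omega) \leq \omega \log(8ek) \leq \lambda_0 \omega/4$.
The coefficient of $n$ is then at most $\psi_0 - \lambda_0 \delta/2 \leq \psi_0 - 1/32$, which is less than $\psi$ by Lemma~\ref{th:saddle}(b).
The bound on $\E Y$ is proved in Appendix~\ref{sec:pairs}. It is the step that determines $\alpha_k$ for large $k$.
\end{proof}

It remains to expand $A_f$ and $B_f$. We first show that only small patchworks matter.

\begin{lemma} \label{th:truncation}
Let $T = \lfloor \log^3 n \rfloor$. In the window,
\[
    A_f(w) = \sum_{t \leq T} a_t + \bigO(2^{-T}), \qquad B_f(w) = \sum_{t \leq T} b_t + \bigO(2^{-T}).
\]
\end{lemma}

\begin{proof}
We start with $w = w_*$, and claim that in both models, the expected number of patchworks of size $t \leq \delta n$ is at most $16^{-t}$.

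In the critical model, a fraction $q \leq (k-1)t/f \leq 1/8$ of the clauses critical for $v \in U$ contain a second variable of $U$.
With $\lambda' = K \log(1+w_*) = \lambda + o(1)$, the expectation is
\[
    \binom{f}{t} \left( \frac{e^{\lambda' q} - 1}{e^{\lambda'} - 1} \right)^t
    \leq \left( \frac{e (k-1) \lambda' e^{\lambda'/8}}{e^{\lambda'} - 1} \right)^t
    \leq 16^{-t},
\]
by~\eqref{eq:standing} and Lemma~\ref{th:saddle}(a).
In the residual model, we have $t \leq s \leq 2 \rho n$.
The possible clauses of $\Psi[U]$ occur independently.
One of length $j \leq t$ has probability at most $w_* \binom{f}{k-j} \leq \beta n \binom{n-j}{k-j} / \binom{n}{k}$.
For $r \geq 1$, Markov's inequality applied to $r$ to the power the total length of $\Psi[U]$ bounds the probability that $U$ is a patchwork by
\[
    r^{-2t} \exp \bigg( \beta n \sum_{j \geq 2} \frac{(2krt/n)^j}{j!} \bigg).
\]
Choose $r^2 = n/(4k\lambda_0 t)$, which is at least $1$.
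Then $(2krt/n)^2 = t/(\beta n) \leq 1$, so the argument of the exponential is at most $t$.
Multiplying by $\binom{s}{t} \leq (2e\rho n/t)^t$, we get $(8e^2 k \lambda_0 \rho)^t \leq 16^{-t}$. The claim is proved.

Let $I$ be the indicator whose mean is $A_f$ or $B_f$, and $I_T = \sum_{|U| \leq T} \mu(U)$.
With probability $1 - \bigO(16^{-T})$, no patchwork has its size in $(T, \delta n]$.
In that case, since $2T \leq \delta n$, the patchworks of size at most $T$ are closed under union.
If $U_0$ is the largest, Lemma~\ref{th:mobius} and M\"obius inversion give
\[
    I_T = \sum_{U \subset U_0} \mu(U) = \chi(U_0) = I.
\]
Grouping the pairs of patchworks according to their union, we also get
\[
    \E_{w_*} I_T^2 \leq \sum_{t \leq 2T} (2+2+4)^t \, 16^{-t} \leq 2.
\]
The Cauchy--Schwarz inequality then yields $\E_{w_*} |I - I_T| = \bigO(4^{-T})$.

For $w = w_* e^{i\vartheta}$, we have $|\E_w (I - I_T)| \leq \E_{w_*} |I - I_T| \cdot W(w_*) / |W(w)|$.
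Here $W(w)$ is either $((1+w)^K-1)^f$ or a power of $1+w$ with exponent at most $M$.
In both cases $\log |W(w)|$ is an even function of $\vartheta$, with second derivative $\bigO(n)$ near $0$.
In the window, the ratio is thus $e^{\bigO(\log^2 n)} = \bigO(2^T)$.
\end{proof}

\begin{lemma} \label{th:expansion}
The quantities $A_f(w)$ and $B_f(w)$ have expansions, with leading values $(1-\gamma) e^{\gamma}$ and $1$.
\end{lemma}

\begin{proof}
In the formulas of Lemma~\ref{th:polynomials}, substitute $n = 1/\eps$, $f = \varphi/\eps$, $s = (1-\varphi)/\eps$ and $w = xn/M$,
reading the binomial coefficients as polynomials.
For $t \geq 1$, this defines $a_t$ and $b_t$ as analytic functions of three complex variables on the domain
\[
    0 < |\eps| \leq c/t, \qquad |\varphi - \varphi_*| \leq c, \qquad |x - x_*| \leq c.
\]
There, uniformly in $t$, both $y_1$ and $z_2$ are $(1 + \bigO(c)) (k-1) \lambda \eps / \varphi_*$,
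while $y_j = \bigO(|\eps|^j)$ and $z_j = \bigO(|\eps|^{j-1})$.
For $c$ small enough, independent of $t$, we thus have
\[
    |y_1|, |z_2| \leq 2k\lambda |\eps|,
    \quad
    |(1+w)^K - 1| \geq \frac{e^{\lambda}}{2},
    \quad
    \left| \binom{f}{t} \right| \leq \frac{(2/|\eps|)^t}{t!},
    \quad
    \left| \binom{s}{t} \right| \leq \frac{(2\rho/|\eps|)^t}{t!},
\]
and $\prod_j (1+|y_j|)^{\binom{t-1}{j}} - 1 \leq 3 k \lambda t |\eps|$.
It follows that $|a_t| \leq (24 e k \lambda e^{-\lambda})^t \leq 2^{-t}$.

To bound $b_t$, set $r = (4k\lambda t |\eps|)^{-1/2} \geq 1$.
The last assertion of Lemma~\ref{th:polynomials} implies
\[
    |Q_t| \leq 2^t r^{-2t} \exp \bigg( \sum_{j=2}^k 2^j \binom{t}{j} |z_j| r^j \bigg) \leq 2^t r^{-2t} e^{2t},
\]
because the term $j=2$ is at most $t$ and the others are $\bigO(t \sqrt{c})$.
The denominator of $b_t$ is $e^{\bigO(ct)}$, so its modulus is at least $e^{-t}$.
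Hence $|b_t| \leq (16 e^4 k \lambda \rho)^t \leq 2^{-t}$.

In particular, the singularities at $\eps = 0$ are removable.
By Cauchy's estimates, the coefficient of $\eps^j$ in $a_t$ or $b_t$ is at most $2^{-t} (t/c)^j$ in modulus.
For $t \leq T$ and $\eps = 1/n$, the remainder after $d$ terms is $\bigO(2^{-t} t^d n^{-d})$.
Summing over $t$ and applying Lemma~\ref{th:truncation}, we obtain the expansions.
Their coefficients are the uniformly convergent series $\sum_{t \geq 0} [\eps^j] a_t$ and $\sum_{t \geq 0} [\eps^j] b_t$.

We finally set $\eps = 0$ and $(\varphi, x) = (\varphi_*, x_*)$.
Only the monomial $y_1^t$ of $P_t$ contributes.
It corresponds to one trace $(v, \{p(v)\})$ for each $v \in U$, where $p$ is a map from $U$ to $U$ without fixed points.
Then $\chi(V) = \prod_C (1 - \mathbf{1}_{C \subset V})$, the product running over the cycles of $p$.
So $\mu(U) = 0$ unless $p$ is a permutation, in which case each cycle contributes a factor $-1$.
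The remaining factors multiply to $\gamma^t/t!$, and the leading value of $A_f$ is
\[
    \exp \bigg( - \sum_{j \geq 2} \frac{\gamma^j}{j} \bigg) = (1-\gamma) e^{\gamma}.
\]
In $Q_t$, we have $\sum_j (j-1) e_j \geq \frac12 \sum_j j e_j \geq t$, so only $z_2^t$ contributes.
On a patchwork, this means that $\Psi[U]$ has $t$ clauses of length $2$ and that each variable occurs twice.
These clauses form disjoint cycles. Orienting them gives each clause a variable of its own, so $\Psi[U]$ is satisfiable.
Thus $\mu(U) = 0$ for $t \geq 1$, and the leading value of $B_f$ is $1$.
\end{proof}

We can now assemble the proof of Theorem~\ref{th:main}.
By Lemmas~\ref{th:sandwich} and~\ref{th:negligible},
\[
    \sat_{n,m} \Big/ \binom{M}{m} = \E N + \bigO(e^{n(\psi-c)}),
\]
and by Lemma~\ref{th:dominant} we may restrict~\eqref{eq:cauchy} to the window.
Write $\varphi = \varphi_* + X_1/\sqrt{n}$ and $\vartheta = X_2/\sqrt{n}$.
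Lemmas~\ref{th:saddle}(c), \ref{th:dominant}, \ref{th:expansion} and Taylor's formula put the integrand in the form
\[
    e^{n\psi + q(X)} \bigg( \sum_{j < 2d} \pi_j(X) n^{-j/2} + \bigO \big( n^{-d} (1+|X|)^{6d} \big) \bigg),
    \qquad
    q(X) = \frac{G_{11}}{2} X_1^2 + i G_{12} X_1 X_2 - \frac{G_{22}}{2} X_2^2.
\]
Each $\pi_j$ is a polynomial with the parity of $j$, and
\[
    \pi_0 = \sqrt{\frac{\alpha}{\varphi_* \rho}} \, (1-\gamma) e^{\gamma \theta/2}.
\]
The real part of $q$ is negative definite, so the error term contributes $\bigO(e^{n\psi} n^{-d})$.
In the other terms, $X_1$ runs over a shifted lattice of mesh $n^{-1/2}$, and $d\vartheta = n^{-1/2} dX_2$.
Restoring the Gaussian tails, and replacing the sum with an integral by Poisson summation, costs less than any power of $1/n$.
The odd terms integrate to zero, which leaves
\[
    \E N = e^{n\psi} \bigg( \sum_{j<d} \frac{n^{-j}}{2\pi} \int_{\mathbb{R}^2} \pi_{2j}(X) e^{q(X)} dX + \bigO(n^{-d}) \bigg).
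\]
The first term is $e^{n\psi} \pi_0 (G_{12}^2 - G_{11} G_{22})^{-1/2}$, which equals $D_{n,m}$ by Lemma~\ref{th:saddle}(c).
The others are Gaussian moments, whose coefficients are derivatives at the saddle point of explicit functions and of the series of Lemma~\ref{th:expansion}.
They are therefore computable and analytic in $\alpha$, and Theorem~\ref{th:main} is proved.

\begin{thebibliography}{99}

\bibitem[Achlioptas and Peres(2004)]{AP04}
D.~Achlioptas and Y.~Peres.
The threshold for random $k$-SAT is $2^k \log 2 - O(k)$.
\emph{J. Amer. Math. Soc.}, 17:947--973, 2004.

\bibitem[Achlioptas and Ricci-Tersenghi(2009)]{AR09}
D.~Achlioptas and F.~Ricci-Tersenghi.
Random formulas have frozen variables.
\emph{SIAM J. Comput.}, 39:260--280, 2009.

\bibitem[Altarelli et~al.(2007)]{AMZ07}
F.~Altarelli, R.~Monasson, and F.~Zamponi.
Can rare SAT formulae be easily recognized? On the efficiency of message-passing algorithms for $K$-SAT at large clause-to-variable ratios.
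\emph{J. Phys. A}, 40:867--886, 2007.

\bibitem[Braunstein and Zecchina(2004)]{BZ04}
A.~Braunstein and R.~Zecchina.
Survey propagation as local equilibrium equations.
\emph{J. Stat. Mech.}, P06007, 2004.

\bibitem[Coja-Oghlan et~al.(2007)]{CKV07}
A.~Coja-Oghlan, M.~Krivelevich, and D.~Vilenchik.
Why almost all satisfiable $k$-CNF formulas are easy.
In \emph{Conference on Analysis of Algorithms}, DMTCS Proceedings AH, 2007.

\bibitem[Coja-Oghlan and Panagiotou(2016)]{CP16}
A.~Coja-Oghlan and K.~Panagiotou.
The asymptotic $k$-SAT threshold.
\emph{Adv. Math.}, 288:985--1068, 2016.

\bibitem[de~Panafieu(2016)]{dP16}
\'E.~de~Panafieu.
Counting connected graphs with large excess.
arXiv:1604.07307, 2016.

\bibitem[Ding et~al.(2022)]{DSS22}
J.~Ding, A.~Sly, and N.~Sun.
Proof of the satisfiability conjecture for large $k$.
\emph{Ann. of Math.}, 196:1--388, 2022.

\bibitem[Dovgal et~al.(2023)]{DPR23}
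S.~Dovgal, \'E.~de~Panafieu, and V.~Ravelomanana.
Exact enumeration of satisfiable 2-SAT formulae.
\emph{Combinatorial Theory}, 3(2), 2023.

\bibitem[Feige et~al.(2011)]{FFV11}
U.~Feige, A.~Flaxman, and D.~Vilenchik.
On the diameter of the set of satisfying assignments in random satisfiable $k$-CNF formulas.
\emph{SIAM J. Discrete Math.}, 25:736--749, 2011.

\bibitem[Joag-Dev and Proschan(1983)]{JP83}
K.~Joag-Dev and F.~Proschan.
Negative association of random variables, with applications.
\emph{Ann. Statist.}, 11:286--295, 1983.

\bibitem[Kirousis et~al.(1998)]{KKKS98}
L.~Kirousis, E.~Kranakis, D.~Krizanc, and Y.~Stamatiou.
Approximating the unsatisfiability threshold of random formulas.
\emph{Random Structures Algorithms}, 12:253--269, 1998.

\bibitem[Maneva et~al.(2007)]{MMW07}
E.~Maneva, E.~Mossel, and M.~Wainwright.
A new look at survey propagation and its generalizations.
\emph{J. ACM}, 54(4), 2007.

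\bibitem[Maneva and Sinclair(2008)]{MS08}
E.~Maneva and A.~Sinclair.
On the satisfiability threshold and clustering of solutions of random 3-SAT formulas.
\emph{Theoret. Comput. Sci.}, 407:359--369, 2008.

\end{thebibliography}

\section{Appendix}

\subsection{Properties of the saddle point} \label{sec:saddle}

\begin{proof}[Proof of Lemma~\ref{th:saddle}]
(a) Let $F(\lambda)$ be the right-hand side of the first equation of~\eqref{eq:lambda}, with $\theta = \theta(\lambda)$.
As a function of $\theta \in (0, 1/2]$, it is increasing, equals $\lambda_0$ at $1/2$, and satisfies
\[
    \frac{d \log F}{d \log \theta} = k - 1 + \frac{k \theta^k}{1-\theta^k} \leq k.
\]
For $\lambda \geq 1$, both $1 - 2\theta$ and $d \log \theta / d\lambda$ lie in $[0, e^{-\lambda}]$.
On $[\lambda_0/2, \lambda_0]$, the quantities $\lambda_0 - F(\lambda)$ and $F'(\lambda)$ thus lie between $0$ and $k \lambda_0 e^{-\lambda} \leq 10^{-2}$.
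So $F$ is a contraction of this interval.
Its fixed point is the largest solution of~\eqref{eq:lambda}, and is analytic in $\alpha$ by the implicit function theorem.
Since $\lambda \geq \lambda_0 - 10^{-2}$, the inequalities~\eqref{eq:standing} give $k \lambda_0 e^{-\lambda} \leq 10^{-6}$.

(b) Using $2(1-\theta) = 1+\rho$, we find
\[
    \psi - \psi_0 = \log \left( 1 - \frac{e^{-\lambda}}{2} \right) - \rho \lambda + \int_{\theta}^{1/2} \frac{k \alpha y^{k-1}}{1-y^k} \, dy.
\]
The interval has length $\rho/2$, and the integrand lies between $2\lambda$ and $2\lambda_0$.
The sum of the last two terms is therefore in $[0, \rho(\lambda_0 - \lambda)]$, and the claims follow from (a).

(c) Introduce the functions
\[
    R = \frac{2(1-\varphi)(e^{\ell}-1)}{\varphi}, \qquad
    g = \frac{(k-1)\ell}{e^{\ell}-1}, \qquad
    L = \frac{\ell e^{\ell}}{e^{\ell}-1}.
\]
Differentiation gives
\begin{gather}
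    \partial_{\varphi} G = \log R + g (1-R),
    \qquad
    x \partial_x G = x \big( 1 - (\varphi/2)^k \big) - \alpha + \frac{\varphi \ell}{e^{\ell}-1} (1-R),
    \label{eq:gradient}
    \\
    \partial_{\varphi} \log R = - \frac{1 - (k-1)(1-\varphi) L}{\varphi (1-\varphi)},
    \qquad
    x \partial_x \log R = L.
    \label{eq:R}
\end{gather}
At $(\varphi_*, x_*)$ we have $R = 1$ and $g = \gamma$, so the gradient vanishes.
The identity $R=1$ reduces the first two terms of $G$ to $-\log \rho - \varphi_* \lambda$,
and $x_* - \varphi_* \lambda/k = \alpha$. Hence $G(\varphi_*, x_*) = \psi$.
With $L$ evaluated at this point,
\[
    G_{11} = -(1-\gamma) \frac{1 - (k-1) \rho L}{\varphi_* \rho},
    \qquad
    G_{12} = (1-\gamma) L,
    \qquad
    G_{22} = \alpha - 2 \rho \lambda L.
\]
Their signs follow from (a).
Since $\gamma \varphi_* = 2(k-1) \lambda \rho$ and $\varphi_* L = (2-\varphi_*) \lambda$,
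\[
    \varphi_* \rho \, (G_{12}^2 - G_{11} G_{22}) = \alpha (1-\gamma) \left( 1 - \rho L \Big( k - 1 + \frac{\lambda \varphi_*}{\alpha} \Big) \right).
\]
The last factor is $1-\eta$, because $\rho L = (1-\theta) \lambda / (e^{\lambda}-1)$ and $\lambda \varphi_* / \alpha = k \theta^k / (1-\theta^k)$.

(d) Fix $x = x_*$, and let $\varphi$ range over $[1-\delta, 1)$, an interval with $\varphi_*$ in its interior.
Since $\lambda \leq k 2^{-k} x_* \leq \lambda_0$ and $\varphi^{k-1} \geq 7/8$, we have $3\lambda_0/4 \leq \ell \leq \lambda_0$.
By~\eqref{eq:standing}, this implies $g e^{\ell/4} < 1$.
Moreover,
\[
    gR = 2(k-1) \ell \, \frac{1-\varphi}{\varphi} \leq \frac{\ell}{4}.
\]
We deduce from~\eqref{eq:gradient} that $\partial_{\varphi} G$ has the sign of $R-1$.
Indeed, if $R < 1$, it is at most $(R-1)(1-g) < 0$.
If $1 < R \leq e^{\ell/4}$, then $\log R \geq (R-1)/R > g(R-1)$.
If $R > e^{\ell/4}$, then $\log R > \ell/4 \geq gR$.

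Wherever $R = 1$, we have $(k-1)(1-\varphi) L \leq g < 1$, so $\partial_{\varphi} R < 0$ by~\eqref{eq:R}.
Thus $R$ takes the value $1$ only at $\varphi_*$, and $G(\cdot, x_*)$ increases before $\varphi_*$ and decreases after.
The quadratic bound follows from $G_{11} < 0$ and compactness.
\end{proof}

\subsection{Expected number of far pairs} \label{sec:pairs}

We complete the proof of Lemma~\ref{th:negligible}.
Counting pairs of solutions by their distance, as in \cite{FFV11}, is enough except near the distance $n/2$.
There we use the critical clauses, in the manner of the local maxima of \cite{KKKS98}.

\begin{lemma}
We have $\E Y = \bigO(e^{n(\psi - c)})$.
\end{lemma}

\begin{proof}
Two assignments at distance $\omega n$ both satisfy a fraction $1 - 2^{1-k} + 2^{-k} (1-\omega)^k + \bigO(1/n)$ of the clauses.
The expected number of pairs of solutions at this distance is $\bigO(e^{n \Gamma(\omega)})$, where
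\[
    \Gamma(\omega) = \log 2 + H(\omega) + \alpha \log \big( 1 - 2^{1-k} + 2^{-k} (1-\omega)^k \big) \leq \psi_0 + S(\omega),
\]
with $S(\omega) = H(\omega) - \beta (1 - (1-\omega)^k)$.
By Lemma~\ref{th:saddle}(b), the distances where $S(\omega) \leq -2e^{-\lambda_0}$ are negligible.
For $\omega > \delta$, we have $1 - (1-\omega)^k \geq 1 - e^{-1/8} > 0.117$.
If $\beta \geq 7$, then $S(\omega) \leq -0.1$ for all such $\omega$, and we are done.

Assume now $\beta < 7$, so that $k \geq k_0$, $\lambda_0 \leq 7k$ and $e^{-\lambda_0} \leq 2^{1-k}$.
In the rest of the proof, the constants in $\bigO(\cdot)$ are absolute, and $n$ is large in terms of $k$.
Set $\zeta = |\omega - 1/2|$.
\begin{itemize}
\item If $\delta < \omega \leq k^{-1/2}$, then $H(\omega) \leq 0.01$, so $S(\omega) \leq -0.04$.
\item If $k^{-1/2} \leq \omega \leq 1/4$, then $S(\omega) \leq 0.57 - \beta (1 - e^{-\sqrt{k}}) \leq -0.1$.
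\item If $\omega \geq 1/4$ and $\zeta \geq k 2^{-k/2}$, the inequality $H(\omega) \leq \log 2 - 2 \zeta^2$ gives
\[
    S(\omega) \leq 2^{-k} + 7 (1-\omega)^k - 2\zeta^2 \leq -\zeta^2 \leq -k^2 2^{-k},
\]
because $(1-\omega)^k$ is at most $e^2 2^{-k}$ when $\zeta \leq 1/k$, and at most $(3/4)^k$ otherwise.
\end{itemize}
These three ranges are negligible.

There remains $\zeta \leq k 2^{-k/2}$.
Then $(1-\omega)^k = 2^{-k} (1 + \bigO(k^2 2^{-k/2}))$, so
\[
    \Gamma(\omega) \leq 2\psi_0 + \bigO(k^2 2^{-3k/2}).
\]
Condition on two given assignments $\tau$, $\tau'$ at distance $\omega n$ being solutions.
The formula is then a uniform $m$-subset of the $M(1 + \bigO(2^{-k}))$ clauses that both satisfy.
For a variable $v$ on which they agree, let $C_v$ and $C'_v$ be the sets of all clauses critical for $v$ under $\tau$ and under $\tau'$.
Each has size $\binom{n-1}{k-1}$, and their intersection is a fraction $\bigO(2^{-k})$ of them.
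The formula misses a given one of the two with probability $e^{-\lambda_0} (1 + \bigO(k 2^{-k}))$, and misses both with probability $\bigO(4^{-k})$.
It therefore meets both with probability
\[
    p = 1 - 2 e^{-\lambda_0} + \bigO(k 4^{-k}).
\]
The sets $C_v \cup C'_v$ are pairwise disjoint, since $v$ is the only variable of agreement with a true literal in such a clause.
The membership indicators of a uniform $m$-subset are negatively associated \citep{JP83}:
increasing events that depend on disjoint sets of clauses hold simultaneously with probability at most the product of their probabilities.
So $(\tau, \tau')$ is a far pair with conditional probability at most $p^{(1-\omega) n}$.
By Lemma~\ref{th:saddle}(b), the exponential rate of the expected number of far pairs in this range is at most
\begin{equation} \label{eq:pairs}
    2\psi_0 - e^{-\lambda_0} + \bigO(k^2 2^{-3k/2}) = 2\psi + \bigO(k^2 2^{-3k/2}).
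\end{equation}

Finally, write $\alpha = \alpha_k^{\circ} + \Delta$, with $\Delta \geq k^3 2^{-k/2}$.
If $\Delta \leq 1$, then
\[
    \psi_0 = \left( \tfrac12 - \Delta \right) 2^{-k} + \bigO(4^{-k})
    \qquad \text{and} \qquad
    e^{-\lambda_0} = 2^{-k} + \bigO(k 4^{-k}),
\]
so $\psi = -\Delta 2^{-k} + \bigO(k^2 4^{-k})$.
If $\Delta > 1$, then $\psi \leq \psi_0 \leq -2^{-k}/3$, since $\psi_0$ decreases with $\alpha$.
In both cases $\psi \leq -\frac12 k^3 2^{-3k/2}$.
For $k_0$ large enough, the rate~\eqref{eq:pairs} is thus at most $\psi - \frac14 k^3 2^{-3k/2}$.
Summing over the at most $n$ possible distances ends the proof.
\end{proof}

\end{document}
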